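\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\renewcommand{\d}{\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\zm}{z_{\max}}

\title{Bypass attachments as small mirrors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vaugon proved that a bypass can be attached to a contact $3$-manifold so that the new Reeb periodic orbits, below any given period, are indexed by cyclic words in the Reeb chords of the attaching arc. We give a short proof of this theorem. Near the attaching arc the Reeb flow is straight-line motion in a half-plane, and we build the bypass from a branched cover and a small repulsive potential centred on the boundary. The boundary condition then follows from Newton's equation, and the periodic orbits from the implicit function theorem.
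\end{abstract}

\maketitle

\section{Introduction}

We give a short proof of Vaugon's description \cite{Vaugon} of the Reeb periodic orbits created by a \emph{bypass attachment}. It rests on a model of the bypass in which the Reeb flow is the motion of a particle bouncing off a small round obstacle in the plane.

Bypasses, due to Honda \cite{Honda}, are the elementary steps by which the dividing set of a convex surface changes. To study their effect on the sutured contact homology of Colin, Ghiggini, Honda and Hutchings \cite{CGHH}, one needs a contact form on the new manifold whose periodic orbits are known and whose Reeb vector field is adapted to the boundary. Vaugon constructed such a form, and hers is the only proof we know. She thickens a half overtwisted disc, smooths the corners, and repairs the boundary condition by a convexification. She then tunes the convexification until the return map preserves cone fields and behaves like a horseshoe. For surgery on a closed Legendrian, the analogous description by words of chords is due to Bourgeois, Ekholm and Eliashberg \cite{BEE}; see also Ekholm \cite{Ekholm} and Avdek \cite{Avdek}. There the handle has no boundary condition to meet. Contact $2$-handles on sutured manifolds are treated by Y.-L.~Chen \cite{ChenYL}, who reduces them to surgery.

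Our starting point is that the normal form $\sin(x)\d y+\cos(x)\d z$ near the attaching arc is the Liouville form on the unit vectors of the half-plane $y\leq0$, with the angle $x$ unrolled. The attaching arc is one full turn of the fibre over a boundary point. We bend the boundary slightly outward, close up the fibres near that point with a branched cover, and place a small repulsive potential there. A repulsive force pushes tangent trajectories out of a convex domain, so the boundary is adapted from the start. No convexification and no cone estimate is needed.

Several ingredients are borrowed. The two operations play the parts of the contact $1$-handle and $2$-handle into which Honda, Kazez and Mati\'c \cite{HKM} and Ozbagci \cite{Ozbagci} split a bypass. The correction of a contact form along a branch locus is Gonzalo's \cite{Gonzalo}. Adding an exact form to make a mechanical energy level contact is classical, as is the formula for the deflection angle. Our count of orbits is an instance of the anti-integrable limit of Aubry and Abramovici \cite{AA}, which was applied to billiards with small scatterers by Y.-C.~Chen \cite{ChenYC}; see the survey of Bolotin and Treschev \cite{BT}. We use no result of \cite{Vaugon}, and we do not revisit its index formula or its homology computations.

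\subsection*{Outline} The theorem is stated in Section~\ref{s:main}. Section~\ref{s:contact} collects what we need from convex surface theory, including a criterion for recognising a bypass. In Section~\ref{s:proof} we list three properties of our bypass and deduce the theorem from them. Section~\ref{s:model} contains the construction.

\section{Main results}\label{s:main}

\subsection{Bypasses}
Throughout, $M$ is a compact $3$-manifold with a contact form $\alpha$, Reeb vector field $R$ and convex boundary $S$, and $\Gamma$ is a dividing set of $S$. We write $S_+$ and $S_-$ for the parts of $S$ where $R$ points out of and into $M$. The form $\alpha$ is \emph{adapted} to $S$ if $\Gamma$ is the locus where $R$ is tangent to $S$, and $R$ crosses $\Gamma$ transversely from $S_-$ to $S_+$.

An \emph{attaching arc} is a Legendrian arc in $S$ that meets $\Gamma$ at its ends and at exactly one other point. To \emph{attach a bypass} along it is to glue on a thickening of Honda's bypass half-disc \cite[Section~3]{Honda}. As usual, the result is considered up to moving the boundary through convex surfaces. If $M'$ is the new manifold, \emph{the bypass} is the closure of $M'\setminus M$.

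Periodic orbits are taken up to time shift and may be multiply covered. A \emph{chord} of an arc is a non-constant Reeb trajectory with both ends on the arc.

\subsection{Main theorem}
Fix an attaching arc $\gamma_0$ and a number $K>0$. The hypotheses are those of \cite{Vaugon}.
\begin{itemize}
\item[(C1)] The arc $\gamma_0$ has a neighbourhood
\[Z=\left[-\tfrac{3\pi}4,\tfrac{11\pi}4\right]\times[-y_{\max},0]\times[-\zm,\zm]\]
on which $\alpha=\sin(x)\d y+\cos(x)\d z$. Here $S_Z=S\cap Z$ is the face $y=0$, it meets $\Gamma$ along $\sin(x)=0$, and $\gamma_0=[0,2\pi]\times\{0\}\times\{0\}$.
\item[(C2)] The form $\alpha$ is adapted to $S$ outside $S_Z$.
\item[(C3)] The curves in $S$ reached from $\gamma_0\setminus\Gamma$ by the Reeb flow in positive time less than $K$ are transverse to $\gamma_0$.
\end{itemize}
Let $a_1,\dots,a_N$ be the chords of $\gamma_0$ of period less than $K$.\footnote{They are isolated by (C3). That they do not accumulate on a chord of period exactly $K$ is implicit in the statement of \cite{Vaugon}, and we assume it too.} The \emph{length} $l(\mathbf a)$ of a non-empty word $\mathbf a=a_{i_1}\dots a_{i_k}$ is the sum of the periods of its letters.

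\begin{theorem}[Vaugon {\cite[Theorem 2.1]{Vaugon}}]\label{t:main}
Assume (C1), (C2) and (C3). One can attach a bypass to $M$ along $\gamma_0$ and choose a contact form $\alpha'$ on the resulting manifold $M'\supset M$ so that:
\begin{itemize}
\item the boundary $S'$ of $M'$ is convex and $\alpha'$ is adapted to it;
\item on $M$ we have $\alpha'=c\,\alpha$, with a constant $c$ arbitrarily close to $1$;
\item the periodic orbits of $\alpha'$ that meet the bypass and have period less than $K$ are in bijection with the cyclic words $\mathbf a$ such that $l(\mathbf a)<K$.
\end{itemize}
The orbit $\gamma_{\mathbf a}$ of $\mathbf a=a_{i_1}\dots a_{i_k}$ crosses $S_Z$ at $2k$ successive points $p_1^-,p_1^+,\dots,p_k^-,p_k^+$, and from $p_j^-$ to $p_j^+$ it is arbitrarily close to $a_{i_j}$.
\end{theorem}

The constant $c$ serves only to handle words and chords of length exactly $K$.

\section{Contact geometry}\label{s:contact}

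\subsection{Convex surfaces}
Let $h$ be a defining function of the boundary, so that $M=\{h\leq0\}$ and $\d h\neq0$ along $S$. Orient $M$ by $\alpha\wedge\d\alpha$ and $S$ as its boundary. Then $\d\alpha|_S$ has the sign of $Rh$.

\begin{lemma}[Giroux \cite{Giroux}]\label{l:convex}
Suppose that $Rh|_S$ vanishes exactly along a multi-curve $\Gamma$ and changes sign across it. Then $S$ is convex with dividing set $\Gamma$ if and only if $\alpha$ is positive on $\Gamma=\partial S_+$.
\end{lemma}

\begin{proof}
The vector field dual to $\alpha|_S$ under an area form directs the characteristic foliation, and its divergence has the sign of $\d\alpha|_S$. If $\alpha>0$ on $\partial S_+$, this field leaves $S_+$ transversely, which is Giroux's criterion for convexity. Conversely, if $\Gamma$ divides the foliation, then $\alpha$ has constant sign on the boundary of each component of $S\setminus\Gamma$, and Stokes' formula gives the sign.
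\end{proof}

If moreover $R^2h=R(Rh)$ is positive along $\Gamma$, then $\alpha$ is adapted. This last condition can be tested with any positive multiple of $R$.

\subsection{Bypasses}
We use the following standard results. They are all in \cite[Sections 3 and 4]{Honda}, together with the rounding of edges between convex surfaces.
\begin{enumerate}
\item (Giroux \cite{Giroux}) On a convex surface, closed or with Legendrian boundary, any foliation divided by the dividing set becomes the characteristic foliation after an isotopy through convex surfaces.
\item (Giroux) A convex sphere with a tight neighbourhood has a connected dividing set.
\item (Eliashberg \cite{Eliashberg}) A tight contact structure on a ball is determined, up to isotopy relative to the boundary, by the characteristic foliation of the boundary.
\item (Honda) Let $\Delta\subset S$ be a disc with piecewise smooth Legendrian boundary, meeting $\Gamma$ in three parallel arcs. Let $\gamma$ be an attaching arc in the interior of $\Delta$ that meets all three, and let $C\simeq\Delta\times[-1,0]$ be an invariant collar of $\Delta$. Attaching a bypass along $\gamma$ turns $C$ into a ball $C^b$ and rotates the diagram $\Gamma\cap\Delta$ by a sixth of a turn. The ball $C^b$ is tight (this local model occurs in every basic slice).
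\end{enumerate}

The next lemma is elementary in the language of stackable chord diagrams, for which see Mathews \cite{Mathews}.

\begin{lemma}\label{l:recognise}
Let $\Delta$, $\gamma$ and $C$ be as in (4), and let $\Sigma$ be the closure of $\partial C\setminus\Delta$. Let $M'$ be a contact manifold with convex boundary, obtained by replacing $C$ with a ball $C'$ that agrees with $C$ near $\Sigma$. Suppose that $C'$ is tight, and that the new dividing set in $\partial C'\setminus\Sigma$ does not pair the six points of $\Gamma\cap\partial\Delta$ as $\Gamma\cap\Delta$ does. Then $M'$ is the result of attaching a bypass along $\gamma$.
\end{lemma}

\begin{proof}
Round the edges of $C$, $C'$ and $C^b$ in the same way. Their boundaries become convex spheres whose dividing sets have a common trace $\Gamma_\Sigma$ on $\Sigma$. By (2) these dividing sets are connected, so each consists of two diagrams of three chords, one in $\Sigma$ and one in the top disc.

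There are five such diagrams. Three are the rotations $\Lambda_0,\Lambda_1,\Lambda_2$ of $\Lambda_0=\Gamma\cap\Delta$. Each of the other two shares a chord with every $\Lambda_i$. Two diagrams that share a chord do not form a connected curve. Hence $\Gamma_\Sigma$ is $\Lambda_1$ or $\Lambda_2$, say $\Lambda_1$, and the top diagrams of $C'$ and $C^b$ belong to $\{\Lambda_0,\Lambda_2\}$. Neither is $\Lambda_0$, so they coincide. By (1) we may match the characteristic foliations of the top discs. Then (3) gives a contactomorphism $C^b\to C'$ that extends by the identity.
\end{proof}

\section{Proof of the bypass attachment theorem}\label{s:proof}

\subsection{Notations}
Add an open collar to $M$ to get $\hat M$. Extend $\alpha$, $h$ and the coordinates of $Z$, with $h=y$ near $S_Z$. After correcting the extension of $\alpha$ by a cut-off, the formula in (C1) holds on a box
\[\hat Z=\left[-\tfrac{2\pi}3,\tfrac{8\pi}3\right]\times[-y_1,y_1]\times[-z_1,z_1],\qquad z_1<\zm .\]
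For a small parameter $\epsilon\geq0$, put
\begin{gather*}
q=(q_1,q_2)=(y-\epsilon,z),\qquad v=(v_1,v_2)=(\sin x,\cos x),\\
t=\langle q,v\rangle,\qquad w=q_1v_2-q_2v_1 .
\end{gather*}
Then $(t,x,w)$ are coordinates on $\hat Z$, and
\[\alpha=\langle v,\d q\rangle=\d t-w\,\d x,\qquad R=\partial_t .\]
Thus $q$ moves with constant velocity $v$. We call an orbit in $\hat Z$ a \emph{line} and label it by $(x,w)$. Its distance from $q=0$ is $|w|$.

\subsection{Reeb dynamics in $M$}

\begin{lemma}\label{l:exit}
A non-constant Reeb arc in $M$ either lies in $\Gamma\cap S_Z$, or meets $S$ at most at its ends, and there transversely.
\end{lemma}

\begin{proof}
An arc in $M$ that touches $S$ at an interior time is tangent to $S$. So it suffices to show that an arc through a point $m\in\Gamma$ lies in $\Gamma\cap S_Z$. Let $H(\tau)$ be the value of $h$ at time $\tau$ on the orbit of $m$ in $\hat M$.

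Suppose that $m\notin S_Z$. Write $Rh=u+Ah$, where $u$ is the composite of $Rh|_S$ with a collar projection onto $S$. By (C2), $u$ has the sign of $\tau$ along the orbit. The linear equation $\dot H=u+AH$ with $H(0)=0$ gives $H(\tau)>0$ for small $\tau\neq0$. So no arc in $M$ contains $m$.

The three segments forming $\Gamma\cap S_Z$ are Reeb arcs, and it remains to see that they leave $M$ just beyond their ends. Let $m$ be such an end. Near $m$ the functions $(h,Rh,z)$ are coordinates, and $\Gamma=\{h=Rh=0\}$. Hence
\[R^2h=u(z)+Ah+B\,Rh\]
for some smooth functions $u,A,B$, and $u(z)>0$ for $|z|>\zm$ by (C2). Since $H(0)=\dot H(0)=0$, variation of constants gives
\[H(\tau)=\int_0^\tau(\tau-\sigma)(1+o(1))\,u(z(\sigma))\,\d\sigma .\]
This is positive for small $\tau$ on the side where $|z|>\zm$.
\end{proof}

In particular the chord $a_i$ enters $M$ transversely at some $x=x_i^-\in(\pi,2\pi)$, stays in the interior, and exits transversely at some $x=x_i^+\in(0,\pi)$. Following the flow of $\hat M$ along $a_i$ sends a line $(x,w)$ near $(x_i^-,0)$ to a line
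\[\bigl(X_i(x,w,\epsilon),W_i(x,w,\epsilon)\bigr),\]
smoothly in all three variables. For $\epsilon=0$, the lines through $\gamma_0$ are those with $w=0$. So (C3) says that
\begin{equation}\label{e:transverse}
X_i=x_i^+,\qquad W_i=0,\qquad \partial_xW_i\neq0\qquad\text{at }(x_i^-,0,0).
\end{equation}

\subsection{Reeb dynamics in the bypass}
The following result is proved in Section~\ref{s:model}. The implied constants do not depend on $\epsilon$.

\begin{theorem}\label{t:mirror}
Assume (C1) and (C2). There is a diffeomorphism $\Theta\colon(-1,1)\to(0,2\pi)$ with the following property. For every small $\epsilon>0$, one can attach a bypass along $\gamma_0$ to get an extension $(M',\alpha')$ of $(M,\alpha)$ with convex boundary and $\alpha'$ adapted. One can also choose a radius $0<r<\epsilon$ and an open set $O\subset M'\setminus M$, the \emph{mirror}, so that the following hold.
\begin{itemize}
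\item[(B1)] Outside $O$, a periodic orbit of $\alpha'$ consists of arcs of $R$-orbits in $\{h\leq\epsilon\}\subset\hat M$. It enters and leaves $O$ at points of $\hat Z$ with $0<x<2\pi$ and $|q|=r$.
\item[(B2)] Each visit of a periodic orbit to $O$ lasts a time at most a constant times $r$. The orbit arrives along a line $(x,rs)$ with $|s|<1$, and departs along the line $(x',rs)$ with $x'\equiv x+\Theta(s)\bmod 2\pi$, moving away from the disc $|q|<r$.
\item[(B3)] Let $x\in(0,\pi)$ and $x'=x+\Theta(s)\in(\pi,2\pi)$, with $|\sin x|,|\sin x'|\geq\sqrt\epsilon$. The orbit that leaves $M$ along the line $(x,rs)$ stays in $M'$. It first returns to $M$ along the line $(x',rs)$, after a time at most a constant times $\sqrt\epsilon$.
\end{itemize}
\end{theorem}

\subsection{Reeb periodic orbits after a bypass attachment}

\begin{proof}[Proof of Theorem \ref{t:main}]
Only finitely many words have length less than $K$. Choose $K'<K$ close to $K$, so that no word has length in $[K',K)$. We show that, for small $\epsilon$, the form of Theorem~\ref{t:mirror} satisfies the statement with the period bound $K'$. Multiplying it by $c=K/K'$ then gives the theorem.

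\emph{From words to orbits.} Let $\mathbf a=a_{i_1}\dots a_{i_k}$ with $l(\mathbf a)<K'$. We look for an orbit whose $j$-th passage through $M$ starts on a line $(x_j,rs_j)$ and follows $a_{i_j}$. The equations are
\begin{equation}\label{e:system}
W_{i_j}(x_j,rs_j,\epsilon)=rs_{j+1},\qquad X_{i_j}(x_j,rs_j,\epsilon)+\Theta(s_{j+1})=x_{j+1},
\end{equation}
for $j\in\mathbb Z/k$. Regard $\epsilon$ and $r$ as independent parameters. At $\epsilon=r=0$ the system has the solution
\[\bar x_j=x^-_{i_j},\qquad \bar s_{j+1}=\Theta^{-1}\bigl(x^-_{i_{j+1}}-x^+_{i_j}\bigr).\]
There the first $k$ equations do not involve the $s_j$. So the Jacobian is block triangular, and its two diagonal blocks are diagonal matrices with entries $\partial_xW_{i_j}$ and $\Theta'(\bar s_{j+1})$. It is invertible by \eqref{e:transverse}. For small $\epsilon$ and $r$, the system therefore has exactly one solution in a fixed neighbourhood of $(\bar x,\bar s)$, and this solution tends to $(\bar x,\bar s)$.

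The orbit of the line $(x_j,rs_j)$ is close to $a_{i_j}$. Hence it enters $M$ at a point $p_j^-\in S_Z$ and stays in the interior until it exits at a point $p_j^+\in S_Z$. By (B3) and \eqref{e:system}, it next returns to $M$ at $p_{j+1}^-$. We obtain a periodic orbit $\gamma_{\mathbf a}$ of the required shape. Its period tends to $l(\mathbf a)$, so it is less than $K'$ for small $\epsilon$.

By uniqueness, $\gamma_{\mathbf a}$ depends only on the cyclic class of $\mathbf a$. Distinct chords have distinct initial points, so this class can be read off from the points $p_j^-$.

\emph{From orbits to words.} Suppose that, along a sequence $\epsilon\to0$, there are periodic orbits $\gamma$ of period less than $K'$ that meet the bypass and are not among the $\gamma_{\mathbf a}$. We pass to subsequences freely.

If the orbits $\gamma$ miss $O$, then by (B1) they are $R$-orbits in $\{h\leq\epsilon\}$ with a point in $\{h\geq0\}$. In the limit we get a point of $S$ whose whole orbit lies in $M$, contrary to Lemma~\ref{l:exit}.

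So $\gamma$ visits $O$. A line moving away from the disc $|q|<r$ does not come back to it, so between two visits $\gamma$ must leave $\hat Z$. This takes a time bounded below. We may thus assume that the number $k$ of visits is constant. We may also assume that the $k$ arcs between visits converge. By (B1), the limits are non-constant Reeb arcs in $M$ with ends on $\gamma_0$, that is, chords. Their total period is at most $K'$, so they form a word $\mathbf a=a_{i_1}\dots a_{i_k}$, and $l(\mathbf a)<K'$ by the choice of $K'$.

Let $(x_j,rs_j)$ be the line along which the $j$-th arc starts. Then $x_j\to\bar x_j$, and (B2) gives \eqref{e:system}, with the second equation modulo $2\pi$. Both $\Theta(s_{j+1})$ and $x_{j+1}-X_{i_j}$ lie in $(0,2\pi)$, so that equation holds exactly. It forces $s_{j+1}\to\bar s_{j+1}$. By uniqueness $\gamma=\gamma_{\mathbf a}$ for small $\epsilon$, a contradiction.
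\end{proof}

\begin{remark}
The orbits $\gamma_{\mathbf a}$ are hyperbolic. Indeed, the linearised return map is the product of the $k$ matrices
\[\begin{pmatrix}1&\Theta'(s_{j+1})/r\\0&1\end{pmatrix}\begin{pmatrix}\partial_xX_{i_j}&\partial_wX_{i_j}\\ \partial_xW_{i_j}&\partial_wW_{i_j}\end{pmatrix},\]
and $r^k$ times its trace tends to $\prod_j\Theta'(\bar s_{j+1})\,\partial_xW_{i_j}\neq0$.
\end{remark}

\section{Reflecting bypasses}\label{s:model}

We now prove Theorem~\ref{t:mirror}. We first bend the boundary into a parabola. We then modify the manifold of all lines in the plane in two steps, and perform the same modifications under the parabola (Figure~\ref{f:mirror}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\fill[gray!15] (-4,-0.5) rectangle (4,0);
\draw (-4,0)--(4,0) node[right]{$y=0$};
\draw[thick,domain=-4:4,smooth,variable=\z] plot ({\z},{2-0.09*\z*\z}) node[right]{$g=0$};
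\fill[gray!60] (0,2) circle (0.2);
\draw[dashed] (0,2) circle (0.45);
\draw[dotted,thick] (-3.16,1.1)--(3.16,1.1);
\draw[->,thick,rounded corners=8pt] (-2.2,-0.3)--(0.02,1.8)--(1.2,-0.3);
\node at (-3.4,-0.25){$M$};
\end{tikzpicture}
\caption{The bypass projected to the $q$-plane. Above the dotted line the angles $x=0$ and $x=2\pi$ are identified. The force acts inside the dashed circle, and the dark disc is inaccessible.}\label{f:mirror}
\end{figure}

\subsection{Bending the boundary}
Along $\Gamma\cap S_Z$ we have $\d h\wedge\d(Rh)\neq0$. Choose a small neighbourhood $U$ of $S_Z$ such that this holds along $\Gamma\cap U$ and $|z|<2\zm$ on $U$. Take a cut-off function $\chi$ supported in $U$ and equal to $1$ near $S_Z$. Put
\[\kappa=(2\zm)^{-2},\qquad \psi=\chi\cdot(1-\kappa z^2),\qquad h_\epsilon=h-\epsilon\psi,\qquad M_\epsilon=\{h_\epsilon\leq0\}.\]
As $0\leq\psi\leq1$, we have $M\subset M_\epsilon\subset\{h\leq\epsilon\}$.

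\begin{lemma}\label{l:bend}
For small $\epsilon>0$, the surface $S_\epsilon=\partial M_\epsilon$ is convex and $\alpha$ is adapted to it.
\end{lemma}

\begin{proof}
Nothing changes outside the support of $\chi$. In $U$, the tangency locus $\Gamma_\epsilon=\{h_\epsilon=Rh_\epsilon=0\}$ is cut out transversely and depends smoothly on $\epsilon$. So $\alpha$ remains positive on it, and $S_\epsilon$ is convex by Lemma~\ref{l:convex}.

Suppose that $R^2h_\epsilon(m_\epsilon)\leq0$ at points $m_\epsilon\in\Gamma_\epsilon\cap\operatorname{supp}\chi$ which converge to $m\in\Gamma$ as $\epsilon\to0$. By (C1) and (C2), the function $R^2h$ is non-negative on $\Gamma\cap U$ and vanishes there only in $S_Z$. Hence $m\in S_Z$. As $R^2h=0$ on $Z$ near $S_Z$, its differential vanishes at $m$. The distance from $m_\epsilon$ to $\Gamma$ is at most a constant times $\epsilon$, so $R^2h(m_\epsilon)\geq-o(\epsilon)$. But $R^2\psi(m)=-2\kappa$. Therefore $R^2h_\epsilon(m_\epsilon)\geq2\kappa\epsilon-o(\epsilon)>0$, a contradiction.
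\end{proof}

From now on $\epsilon$ is fixed. In $\hat Z$, the manifold $M_\epsilon$ is the region under a parabola:
\[g\leq0,\qquad\text{where } g=q_1+bq_2^2\ \text{ and }\ b=\kappa\epsilon .\]
Put $\phi(z)=-\arctan(2bz)$. On $S_\epsilon\cap\hat Z$, the form $\alpha$ restricts to a positive multiple of $\cos(x-\phi(z))\,\d z$, and $\Gamma_\epsilon$ consists of the three arcs
\[\Gamma_n=\{x=\phi(z)+n\pi\},\qquad n=0,1,2 .\]
So the disc
\[\Delta=\left\{|z|\leq\tfrac{z_1}2,\ -\tfrac\pi2\leq x-\phi(z)\leq\tfrac{5\pi}2\right\}\subset S_\epsilon\]
has Legendrian boundary and contains the attaching arc $\gamma_\epsilon=\{q=0,\ 0\leq x\leq2\pi\}$. Let $C$ be the collar swept out by $\Delta$ under the contact vector field $-\partial_y$ in time $\epsilon/2$. It is disjoint from $M$.

The pair $(S,\gamma_0)$ moves to $(S_\epsilon,\gamma_\epsilon)$ through convex surfaces with attaching arcs. It is therefore enough to attach a bypass to $M_\epsilon$ along $\gamma_\epsilon$, by modifying $C$.

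\subsection{Closing up the fibres}
Consider all of $\R^3$, with the form $\d t-w\,\d x$, and let $r>0$ be small.

\begin{construction}\label{c:glue}
Slit the $(x,w)$-plane along the two rays $\{x=0,\ w\geq-2r\}$ and $\{x=2\pi,\ w\geq-2r\}$. Glue the right side of each slit to the left side of the other by translation. We get a surface $P$ on which $w$ and $x\bmod2\pi$ are defined. The two tips become a single branch point, with a chart $\zeta=\zeta_1+i\zeta_2$ given by $\zeta^2=x+i(w+2r)$.

The form $-w\,\d x$ is smooth on $P$, and in this chart its differential is $4|\zeta|^2\d\zeta_1\wedge\d\zeta_2$. Add to it a small positive multiple of $\zeta_1\d\zeta_2$, cut off inside the disc $|\zeta|^2<r/2$. This gives a form $\beta$ with $\d\beta>0$ everywhere. Equip $\R\times P$ with the contact form $\d t+\beta$.
\end{construction}

The Reeb vector field is still $\partial_t$. The maps $v$ and $q=tv+w(v_2,-v_1)$ are smooth on $\R\times P$, and $q$ still moves with velocity $v$. We call the products of the two rays with $\R$ the \emph{slits}, and the set $\{|\zeta|^2\leq r/2\}$ the \emph{tube}. Both are unions of lines. In the tube, $|x|\leq r/2$ modulo $2\pi$ and $-5r/2\leq w\leq-3r/2$.

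In the coordinates $(x,q)$, the slits are the half-planes $\{x\in\{0,2\pi\},\ q_1\geq-2r\}$. So the part of $\R\times P$ over $\{q_1>-2r\}$ has two components. In the \emph{circular} one, $x$ runs over $[0,2\pi]$ with its ends identified. In the other, $x<0$ is continued by $x>2\pi$. The tube misses $\{|q|<3r/2\}$. Over this disc, the circular component is just the unit tangent bundle with the form $\langle v,\d q\rangle$.

\subsection{The mirror}
Fix once and for all a smooth concave function $F\colon\R\to\R$ with $F=1$ on $[0,\infty)$ and $F'>0$ on $(-\infty,0)$. It has exactly one zero. Below, $F$ and $F'$ are always evaluated at $\log(|q|/r)$. Consider the regular energy level
\[\mathcal E=\bigl\{(q,v)\in(\R^2\setminus\{0\})\times\R^2:\ |v|^2=F\bigr\}.\]
Over $|q|\geq r$ it is the unit tangent bundle. As $|q|$ decreases the fibres shrink, and they become points over a circle $|q|=\varrho_0$. The kernel of $\d\langle v,\d q\rangle$ on $\mathcal E$ is spanned by the vector field $V$ of Newton's equation
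\begin{equation}\label{e:newton}
Vq=v,\qquad Vv=\nu q,\qquad \nu=\frac{F'}{2|q|^2}\geq0 .
\end{equation}
The functions $t=\langle q,v\rangle$ and $w=q_1v_2-q_2v_1$ satisfy
\begin{equation}\label{e:virial}
Vw=0,\qquad Vt=F+\tfrac12F'\geq c_0,
\end{equation}
where $c_0>0$ depends only on $F$.

\begin{construction}\label{c:mirror}
In the circular component of $\R\times P$, replace the part over $|q|<r$ by $O=\mathcal E\cap\{|q|<r\}$. Call the resulting manifold $\B$. Let $\chi'$ be a compactly supported function on $O$, equal to $1$ near $\{v=0\}$. For small $\delta>0$, put
\[\alpha'=\langle v,\d q\rangle+\delta\,\d(\chi't)\ \text{ on }O,\qquad \alpha'=\d t+\beta\ \text{ elsewhere.}\]
\end{construction}

On $O$ we have $\alpha'(V)=|v|^2+\delta\,V(\chi't)$, and $V(\chi't)>0$ where $v=0$. By compactness, $\alpha'(V)>0$ for small $\delta$. Hence $\alpha'$ is a contact form, and its Reeb vector field is a positive multiple of $V$. Outside $O$ we set $V=\partial_t$ and $\nu=0$. Then $Vq=v$ and $Vv=\nu q$ hold on all of $\B$.

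\begin{lemma}\label{l:scatter}
There is a diffeomorphism $\Theta\colon(-1,1)\to(0,2\pi)$, depending only on $F$, such that an orbit of $\B$ entering $O$ along the line $(x,rs)$ leaves it along the line $(x+\Theta(s)\bmod2\pi,\,rs)$. The Reeb time spent in $O$ is at most $2r/c_0$.
\end{lemma}

\begin{proof}
In $O$ we have $|t|<r$. By \eqref{e:virial}, the flow of $V$ crosses $O$ in time at most $2r/c_0$. The Reeb time is the integral of $|v|^2\leq1$ over this interval, since the exact term contributes nothing.

For the deflection we work in $\mathcal E$, and rescale $q$ and time so that $r=1$. Write $q=\varrho\,(\sin\theta,\cos\theta)$. Then $V\theta=-w/\varrho^2$ and $t^2+w^2=\varrho^2F$. The function $\varrho^2F$ of $\varrho$ has positive derivative on $[\varrho_0,\infty)$. So $\varrho^2(F+\frac12F')$ is a smooth positive function $G(u)$ of $u=t^2+w^2$, and $G(u)=u$ for $u\geq1$. Along an orbit,
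\[\frac{\d\theta}{\d t}=-\frac{w}{G(t^2+w^2)} .\]
Modulo $2\pi$, the angle $\theta$ tends to $x+\pi$ as $t\to-\infty$, and to the outgoing direction as $t\to+\infty$. Thus the deflection is
\[\Theta(w)=\pi-\int_\R\frac{w\,\d t}{G(t^2+w^2)} .\]
This function is smooth, $\Theta(-w)=2\pi-\Theta(w)$, and $\Theta'(0)<0$.

For $w>0$, the substitution $t=w\sigma$ gives
\[\Theta(w)=\pi-\int_\R\mu\bigl(w^2(1+\sigma^2)\bigr)\frac{\d\sigma}{1+\sigma^2},\qquad \mu(u)=\frac u{G(u)}=\Bigl(1+\frac{F'}{2F}\Bigr)^{-1}.\]
Now $\mu=1$ on $[1,\infty)$. On $(0,1)$ we have $\mu'>0$, because $(F'/F)'=F''/F-(F'/F)^2<0$ there. Hence $\Theta(1)=0$ and $\Theta'<0$ on $(0,1)$, and the lemma follows by symmetry.
\end{proof}

\begin{lemma}\label{l:tight}
The contact manifold $\B$ is tight.
\end{lemma}

\begin{proof}
The Reeb flow is complete. The function $t$ increases along it at a rate bounded below, by \eqref{e:virial} in $O$ and trivially elsewhere. So each orbit crosses the surface $P'=\{t=0\}$ exactly once. The flow then identifies $(\B,\alpha')$ with $(\R\times P',\d\tau+\beta')$, where $\d\beta'$ is an area form.

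No component of $P'$ is closed, so each is covered by a plane. An overtwisted disc would lift to $\R\times D$, for some closed disc $D$ in such a plane. By Moser's theorem, $D$ is symplectomorphic to a round disc. Two primitives of its area form differ by an exact form, which a shift of $\tau$ absorbs. So $\R\times D$ embeds in the standard contact $\R^3$, which is tight by Bennequin's theorem \cite{Bennequin}.
\end{proof}

\subsection{The new boundary}
On the slits and the tube we have
\[q_1=\frac w{\cos x}+q_2\tan x\geq-3r-r|q_2| .\]
Together with $q_1\leq-bq_2^2$, this forces $q\to0$ as $r\to0$. So within $\{g\leq0\}$, Constructions~\ref{c:glue} and~\ref{c:mirror} only affect a neighbourhood of $\gamma_\epsilon$ that shrinks to $\gamma_\epsilon$ with $r$.

Fix $r<\epsilon$ so small that this neighbourhood lies in $C$, away from its bottom and sides, and carry out both constructions in $M_\epsilon$. This replaces $C$ by a subset $C'$ of $\B\cap\{g\leq0\}$. We obtain an extension $(M',\alpha')$ of $(M,\alpha)$. We keep the name $O$ for the part of the mirror that lies in $M'$.

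\begin{lemma}\label{l:newton}
At every point of $\B$ where $g\geq0$ and $Vg=0$, we have $V^2g>0$.
\end{lemma}

\begin{proof}
By \eqref{e:newton},
\[Vg=v_1+2bq_2v_2,\qquad V^2g=2bv_2^2+\nu\,(g+bq_2^2).\]
Both terms of $V^2g$ are non-negative. If $v\neq0$, then $Vg=0$ forces $v_2\neq0$. If $v=0$, then $\nu>0$ and $q\neq0$, so the second term is positive.
\end{proof}

\begin{proposition}\label{p:adapted}
For small $\delta$, the boundary $S'$ of $M'$ is smooth and convex, and $\alpha'$ is adapted to it. In $C'$, its dividing set pairs the six points of $\Gamma_\epsilon\cap\partial\Delta$ differently from $\Gamma_\epsilon$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:bend} we need only look at $C'$. Let $\Gamma'=\{g=Vg=0\}$ be the set where $q$ lies on the parabola and $v$ is tangent to it. On $\Gamma'$ we have $w=bq_2^2v_2$. In the tube $w<0<v_2$, so $Vg\neq0$ on the part of $S'$ in the tube. Outside the tube, the map $q$ is a submersion where $v\neq0$. Where $v=0$, the image of $\d q$ is the tangent to the circle $|q|=\varrho_0$, which is transverse to the parabola. So $g$ is regular along $S'$. By Lemma~\ref{l:newton}, $\Gamma'$ is a smooth curve, and $V$ crosses it toward $S'_+$.

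Let $\Gamma_n^\pm$ be the half of $\Gamma_n$ where $\pm z>0$, so that $\Gamma_\epsilon$ joins $\Gamma_n^-$ to $\Gamma_n^+$. Since $\phi(z)$ has the sign of $-z$, we have $x>2\pi$ on $\Gamma_2^-$ and $x<0$ on $\Gamma_0^+$. Construction~\ref{c:glue} joins these two halves. The other four enter the circular component. Over each half of the parabola, the two tangent velocities shrink to zero and meet when $|q|=\varrho_0$. Thus $\Gamma'\cap C'$ consists of three arcs, which join
\[\Gamma_2^-\text{ to }\Gamma_0^+,\qquad \Gamma_0^-\text{ to }\Gamma_1^-,\qquad \Gamma_1^+\text{ to }\Gamma_2^+ .\]

Each arc reaches $\partial\Delta$, where $\alpha'=\alpha$ has the correct sign. By Lemma~\ref{l:convex}, it remains to show that $\alpha'$ does not vanish on $\Gamma'\cap O$. Parametrise the parabola by arc length, $q=q(\sigma)$, and write $v=u\,q'(\sigma)$. Then $\Gamma'\cap O$ is the curve $u^2=F$, and it is directed by
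\[Y=u\,\partial_\sigma+\nu\langle q,q'\rangle\,\partial_u .\]
We have $\alpha'(Y)=u^2+\delta\,Y(\chi't)$. Where $u=0$, we have $Y(\chi't)=\nu\langle q,q'\rangle^2>0$. So $\alpha'(Y)>0$ for small $\delta$, by compactness.
\end{proof}

\begin{proposition}\label{p:bypass}
The manifold $M'$ is the result of attaching a bypass to $M_\epsilon$ along $\gamma_\epsilon$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{l:recognise} and~\ref{l:tight} and Proposition~\ref{p:adapted}, we only have to check that $C'$ is a ball.

The slits meet $C$ in two half-discs, with their curved sides on $\Delta$. Cutting along them leaves a ball, in which each half-disc has opened into a boundary disc. Construction~\ref{c:glue} glues these two discs together. The result is a solid torus, and each circular fibre crosses its meridian disc exactly once.

Construction~\ref{c:mirror} first removes the circular fibres over the half-disc $\{g\leq0,\ |q|<r\}$. This does not change the diffeomorphism type. It then glues in the part of $\mathcal E$ over $\{g\leq0,\ \varrho_0\leq|q|\leq r\}$. This base is a rectangle, and the circular fibres collapse over one of its sides. So the added piece is the product of a disc and an interval, that is, a $2$-handle attached along a circular fibre. Attaching it to the solid torus gives a ball.
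\end{proof}

\subsection{Conditions (B1) to (B3)}

\emph{Condition (B1).} Outside $O$, the slits and the tube meet $M'$ in a union of straight Reeb segments. A line meets the disc $|q|<r$ in at most one interval, so each of these segments has an end on $S'$. As $\alpha'$ is adapted, no periodic orbit meets $S'$. Hence periodic orbits avoid the slits and the tube outside $O$. Away from these three sets, $(M',\alpha')$ is a subset of $(M_\epsilon,\alpha)$. Finally, off the slits the boundary of the mirror is $\{0<x<2\pi,\ |q|=r\}$.

\emph{Condition (B2).} This is Lemma~\ref{l:scatter}.

\emph{Condition (B3).} The lines $(x,rs)$ and $(x',rs)$ avoid the slits and the tube. They cross the plane $y=0$ at points where $|t|\leq(\epsilon+r)/\sqrt\epsilon\leq2\sqrt\epsilon$. By Lemma~\ref{l:scatter}, these two points are joined in $\B$ by a Reeb arc of duration at most a constant times $\sqrt\epsilon$. The interior of this arc lies in $\{y>0,\ |q|\leq3\sqrt\epsilon\}$. At both ends $g<0$, and by Lemma~\ref{l:newton} the function $g$ cannot have a non-negative maximum in between. So the arc lies in $M'$.

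This completes the proof of Theorem~\ref{t:mirror}, and hence of Theorem~\ref{t:main}.\qed

\end{document}
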